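# Engel sinks of cardinality less than the continuum in compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if a single element, or a single continuous automorphism, of a compact group has an Engel sink of cardinality less than $2^{\aleph_0}$, then it is Engel modulo a finite normal subgroup. It follows that a compact group all of whose elements have such sinks is finite-by-(locally nilpotent). This answers a question of Khukhro and Shumyatsky. We also obtain structure theorems when only a non-meagre set of elements, or a set of positive measure, has such sinks.

## 1. Introduction

Compact groups are Hausdorff, and $\mathfrak c=2^{\aleph_0}$. For an automorphism $\varphi$ of a group $G$, put $[x,\varphi]=x^{-1}x^\varphi$, and let $[x,{}_n\varphi]$ be the $n$-fold iterated commutator. An *Engel sink* of $\varphi$ is a set $E\subseteq G$ such that, for each $x\in G$, we have $[x,{}_n\varphi]\in E$ for all sufficiently large $n$. An Engel sink of $g\in G$ is an Engel sink of conjugation by $g$. The element $g$ is *Engel* if $\{1\}$ is a sink.

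### Previous results

Wilson and Zelmanov [WZ] proved that profinite Engel groups are locally nilpotent, and Medvedev [Me] extended this to compact groups. Khukhro and Shumyatsky proved that a compact group $G$ is finite-by-(locally nilpotent) under each of the following hypotheses:

* every element has a finite Engel sink [KS1];
* every element has a countable Engel sink [KS2];
* $G$ is profinite and some Engel word $[x,{}_ny]$ takes fewer than $\mathfrak c$ values [KS3].

In [KS3, §1] they leave open whether it suffices, without the Continuum Hypothesis, that every element has a sink of cardinality less than $\mathfrak c$.

These theorems impose a condition on all elements. For a single automorphism, the arguments of [KS2, Lemmas 4.7 and 8.3] pass from a countable sink to a finite one in two cases: coprime automorphisms of pronilpotent groups, and automorphisms of abelian groups. For finite groups, [KS4] uses the classification of finite simple groups to bound the order of the subgroup generated by the smallest sink of an automorphism in terms of the size of that sink.

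### New results

Our main theorem assumes nothing about the other elements of the group.

**Theorem A.** *Let $\varphi$ be a continuous automorphism of a compact group $G$. If $\varphi$ has an Engel sink of cardinality less than $\mathfrak c$, then some finite $\varphi$-invariant normal subgroup of $G$ is an Engel sink of $\varphi$.*

*In particular, the following are equivalent for $g\in G$:*

1. *$g$ has an Engel sink of cardinality less than $\mathfrak c$;*
2. *$g$ has a finite Engel sink;*
3. *$g$ is Engel modulo a finite normal subgroup of $G$.*

To our knowledge this is new even for countable sinks in pro-$p$ groups. The proof uses neither Zelmanov's theorems nor the classification.

**Theorem B.** *If every element of a compact group $G$ has an Engel sink of cardinality less than $\mathfrak c$, then $G$ has a finite normal subgroup $N$ such that $G/N$ is locally nilpotent.*

This answers the question in [KS3] and contains the three results listed above. Our proof does not use those results.

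Let $S(G)$ be the set of elements of $G$ having a sink of cardinality less than $\mathfrak c$. For a compact group $H$, let $\gamma_\infty(H)$ be the intersection of the terms of its closed lower central series. Call $H$ *pronilpotent* if $\gamma_\infty(H)=1$.

**Theorem C.** *Let $G$ be a compact group such that $S(G)$ is non-meagre or has positive outer Haar measure. Then $S(G)$ lies in an open normal subgroup $X$ for which $N=\gamma_\infty(X)$ is finite, and $S(G)$ is exactly the set of elements that are Engel modulo $N$. In particular, $G$ has an open pronilpotent subgroup.*

**Theorem D.** *Let $G$ be a topologically finitely generated compact group. If $S(G)$ is dense and non-meagre, then $G$ is finite-by-nilpotent.*

We prove Theorem A by studying the map $x\mapsto[x,\varphi]$. Section 3 shows that all its orbits are finite. Section 4 shows that it has finitely many periodic points, each with an open centralizer.

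### Standard facts

We use four classical theorems (see [Ro]).

* **Schur:** if $H/Z(H)$ is finite, then $H'$ is finite.
* **Dicman:** a finite normal set of elements of finite order generates a finite subgroup.
* **Fitting:** a product of two nilpotent normal subgroups is nilpotent.
* **Baer:** an Engel element of a finite group has nilpotent normal closure.

For compact groups see [HM]. We write $G^0$ for the identity component, so that $G/G^0$ is profinite. A *Lie quotient* of $G$ is a quotient by a closed normal subgroup which is a Lie group, possibly finite. By the Peter–Weyl theorem, any finite subset of $G$ maps injectively to some Lie quotient. If $G/V$ is a Lie quotient, then $G^0V$ is open.

## 2. Preliminaries

Let $\varphi$ be an automorphism of $G$, and put
$$f(x)=x^{-1}x^\varphi .$$
The words *orbit* and *periodic* always refer to iteration of $f$. The map $f$ permutes the periodic points, and every sink contains all of them. A subgroup $H$ is *invariant* if $H^\varphi=H$. We say that $\varphi$ is *Engel on $H$* if the orbit of each element of $H$ reaches $1$.

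Direct calculation gives
$$f(vx)=f(v)^x f(x). \tag{1}$$
In particular, the non-empty fibres of $f$ are the cosets $C_G(\varphi)x$. Iterating (1), we obtain
$$f^i(vx)=v_ix_i,\qquad\text{where } x_i=f^i(x),\quad v_0=v,\quad v_{i+1}=f(v_i)^{x_i}. \tag{2}$$

Suppose that $H$ is a subgroup with $H^\varphi\le H$ and that $f(v)$ centralizes $H$. Since $v^\varphi=vf(v)$, for all $h\in H$ and $n\ge0$ we have
$$(vhv^{-1})^\varphi=vh^\varphi v^{-1},\qquad f^n(vhv^{-1})=vf^n(h)v^{-1}. \tag{3}$$

The next lemma replaces the Baire category argument of [KS2]. It is a Cantor scheme in the style of Mycielski [My]. The case of one map between profinite spaces is [DKS, Proposition 2.1].

**Lemma 2.1.** *Let $T$ be a non-empty compact Hausdorff space, and let $F_0,F_1,\dots$ be continuous maps from $T$ to a Hausdorff space. Suppose that $|E|<\mathfrak c$ and that for each $x\in T$ some $F_n(x)$ lies in $E$. Then some $F_n$ is constant on a non-empty open subset of $T$.*

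*Proof.* Suppose not. Then each closed set $\{(x,y):F_n(x)=F_n(y)\}$ is nowhere dense in $T\times T$. Hence, for any $k$, every non-empty open subset of $T$ contains points $x,y$ with $F_n(x)\ne F_n(y)$ for all $n\le k$.

We can therefore recursively choose non-empty open sets $O_s$, indexed by finite binary strings $s$, such that $\overline{O_{s0}},\overline{O_{s1}}\subseteq O_s$ and
$$F_n(\overline{O_{s0}})\cap F_n(\overline{O_{s1}})=\varnothing\qquad(n\le |s|).$$
For each infinite binary sequence $\sigma$, compactness gives a point $x_\sigma\in\bigcap_k\overline{O_{\sigma|k}}$. Choose $n(\sigma)$ with $F_{n(\sigma)}(x_\sigma)\in E$.

The map
$$\sigma\longmapsto\bigl(\sigma|n(\sigma),\ F_{n(\sigma)}(x_\sigma)\bigr)$$
is injective. Indeed, distinct sequences with the same first coordinate have the same $n(\sigma)$ and split at a string of length at least $n(\sigma)$, so their second coordinates differ. Thus $\mathfrak c\le\aleph_0\cdot|E|<\mathfrak c$, a contradiction. ∎

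Call $(G,\varphi)$ *thin* if $G$ is compact, $\varphi$ is continuous, and $\varphi$ has a sink of cardinality less than $\mathfrak c$. Thinness passes to closed invariant subgroups and to quotients by closed invariant normal subgroups.

**Lemma 2.2.** *Let $(G,\varphi)$ be thin.*

(a) *If $C_G(\varphi)$ is finite, then $G$ is finite.*

(b) *If $G$ is abelian, then for some $m$ the subgroup $\ker f^m$ is open and $f^m(G)$ is a finite invariant subgroup.*

(c) *Let $D=\{d\in G:f(d)\in Z(G)\}$. For each $x\in G$ there are an integer $n$ and an open subgroup of $D$ that centralizes the smallest closed invariant subgroup containing $f^n(x)$.*

(d) *If $G$ is a Lie group, then on each connected component some $f^n$ is constant.*

*Proof.* By Lemma 2.1, some $f^m$ is constant on a non-empty open set.

(a) All fibres of $f^m$ are finite. So $G$ is discrete, hence finite.

(b) Here $f^m$ is an endomorphism commuting with $\varphi$, and its kernel has non-empty interior.

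(c) The set $D$ is the preimage of $C_{G/Z(G)}(\varphi)$, so it is a closed subgroup. Apply Lemma 2.1 to the maps
$$F_n\colon D\to G,\qquad F_n(d)=f^n(dxd^{-1})=df^n(x)d^{-1},$$
where the last equality is (3). It follows that $C_D(f^n(x))$ is open in $D$ for some $n$. Conjugation by an element of $D$ commutes with $\varphi$, by (3). So this open subgroup centralizes $f^n(x)^{\varphi^i}$ for every $i\in\mathbb Z$.

(d) Continuous automorphisms of Lie groups are real-analytic, so each $f^n$ is real-analytic. Apply Lemma 2.1 to the component and use the identity theorem. ∎

## 3. Every orbit is finite

**Proposition 3.1.** *Let $(G,\varphi)$ be thin. For every $x\in G$, some $f^n(x)$ lies in a finite invariant subgroup. Consequently, all orbits are finite and all periodic points have finite order.*

*Proof.* For subgroups $H,K$, write $H\preceq K$ if $|H:H\cap K|$ is finite. This relation is transitive, and it is preserved when both sides are intersected with the same subgroup.

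Let $N_k$ be the smallest closed invariant subgroup containing $f^k(x)$. Then $N_0\ge N_1\ge\cdots$. Put
$$Z_k=Z(N_k),\qquad D_k=\{d\in N_k:f(d)\in Z_k\}.$$
By Lemma 2.2(c), applied to $N_k$, some open subgroup of $D_k$ centralizes $N_l$ for all large $l$. Hence, for each $k$,
$$D_k\cap N_l\preceq Z_l\qquad\text{for all sufficiently large }l. \tag{4}$$

The subgroups $Z_k$ commute with one another, because the $N_k$ are nested. They therefore generate topologically a closed abelian invariant subgroup $A$. Put $A_j=\ker(f^j|_A)$. By Lemma 2.2(b), some $A_m$ has finite index in $A$.

We claim that
$$\text{for each }j\text{ there is }k\text{ such that }A_j\cap N_k\preceq Z_k. \tag{5}$$
This is clear for $j=0$, since $A_0=1$. Suppose it holds for $j$ and $k$. The map $f$ restricts to a homomorphism
$$A_{j+1}\cap N_k\longrightarrow A_j\cap N_k .$$
The preimage of the finite-index subgroup $A_j\cap Z_k$ lies in $D_k$. Thus $A_{j+1}\cap N_k\preceq D_k$. For large $l\geq k$, intersecting with $N_l$ and using (4) gives
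$$A_{j+1}\cap N_l\preceq D_k\cap N_l\preceq Z_l .$$
This proves (5).

Taking $j=m$, we obtain $k$ with $A\cap N_k\preceq Z_k$. Choose $l\ge k$ as in (4), and put $B=Z_k\cap N_l$. This is a closed invariant central subgroup of $N_l$, and
$$D_k\cap N_l\preceq Z_l\le A\cap N_l\preceq B .$$
The fixed-point subgroup of $\varphi$ on $N_l/B$ is exactly $(D_k\cap N_l)/B$, so it is finite. By Lemma 2.2(a), $N_l/B$ is finite. By Schur's theorem, $N_l'$ is finite.

Finally, by Lemma 2.2(b), some $f^r(N_l/N_l')$ is a finite invariant subgroup. Its preimage in $N_l$ is a finite invariant subgroup containing $f^{l+r}(x)$. ∎

## 4. Periodic points and the proof of Theorem A

The following lemma is purely algebraic.

**Lemma 4.1.** *Let $\varphi$ be an automorphism of a group $G$ such that all orbits of $f$ are finite. Let $V$ be an invariant normal subgroup. Suppose that $x$ is periodic and is the only periodic point in $Vx$. Then $V$ centralizes $x$, and $\varphi$ is Engel on $V$.*

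*Proof.* Put $x_i=f^i(x)$, $M=\langle x_i:i\ge0\rangle$ and $B=C_V(M)$. Since $x_i^\varphi=x_ix_{i+1}$, we have $M^\varphi\le M$. We first show that
$$v\in V,\quad f(v)\in B\quad\Longrightarrow\quad v\in B. \tag{6}$$
For such $v$, formula (3) gives $f^i(vxv^{-1})=vx_iv^{-1}$ for all $i$. So $vxv^{-1}$ is periodic. It lies in $Vx$, and therefore equals $x$. The same formula now gives $x_i=vx_iv^{-1}$ for all $i$, proving (6).

Now let $v\in V$ be arbitrary, and write $f^i(vx)=v_ix_i$ as in (2). All $v_i$ lie in $V$. Let $n$ be a multiple of the period of $x$, large enough that $f^n(vx)=v_nx$ is periodic. By uniqueness, $v_n=1\in B$.

If $v_{i+1}\in B$, then
$$f(v_i)=v_{i+1}^{\,x_i^{-1}}=v_{i+1}\in B,$$
and so $v_i\in B$ by (6). Descending induction gives $v\in B$ and $f^n(v)=v_n=1$. ∎

The next lemma provides invariant normal subgroups. It is not needed when $\varphi$ is inner.

**Lemma 4.2.** *Let $(G,\varphi)$ be thin, and let $V$ be a closed normal subgroup. Then $V^*=\bigcap_{i\in\mathbb Z}V^{\varphi^i}$ is the intersection of finitely many of the $V^{\varphi^i}$. In particular, if $G/V$ is finite, or is a Lie group, then so is $G/V^*$.*

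*Proof.* We may assume that $V^*=1$. Then $V\cap C_G(\varphi)=1$. Define closed normal subgroups
$$W_j=\{w\in G:w^{\varphi^i}\in V\text{ for }0\le i<j\}.$$
We claim that if $w\in W_j$, $x\in G$ and $f^j(wx)=f^j(x)$, then $w=1$. This is trivial for $j=0$. For $j>0$ we have $f(w)^x\in W_{j-1}$, so (1) and induction give $f(w)=1$. Hence $w\in V\cap C_G(\varphi)=1$.

By Lemma 2.1, some $f^n$ is constant on a neighbourhood $O$ of some point $a$. The claim gives $W_n\cap Oa^{-1}=\{1\}$. So $W_n$ is discrete, hence finite. Intersecting it with finitely many further $V^{\varphi^i}$ gives the trivial group. ∎

**Proposition 4.3.** *If $(G,\varphi)$ is thin and $G$ is profinite, then the set $P$ of periodic points is finite.*

*Proof.* By Lemma 4.2, the family $\mathcal U$ of invariant open normal subgroups is a base of neighbourhoods of $1$.

*Step 1: $P$ is closed.* Let $\Omega$ be the set of elements whose image in $G/U$ is periodic for every $U\in\mathcal U$. This set is closed, contains $P$, and satisfies $f(\Omega)\subseteq\Omega$. The map $f$ is injective on the periodic points of each $G/U$, so it is injective on $\Omega$. All orbits are finite by Proposition 3.1. Hence every point of $\Omega$ is periodic, and $P=\Omega$.

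*Step 2: the isolated points of $P$ are dense in $P$.* Since $P$ lies in every sink, $|P|<\mathfrak c$. For $x\in P$ and $U\in\mathcal U$, apply Lemma 2.1 to the compact set $P\cap Ux$, with every $F_n$ the inclusion map. This gives an isolated point of $P$ in $Ux$.

*Step 3: every point of $P$ is isolated.* Since $1\in P$, Step 2 gives at least one isolated point. Applying Lemma 4.1 to it, we find $U\in\mathcal U$ on which $\varphi$ is Engel.

Let $x\in P$. Choose an isolated point $y\in P\cap Ux$, and choose $W\in\mathcal U$ with $P\cap Wy=\{y\}$. By Lemma 4.1, $\varphi$ is Engel on $W$, and $y$ lies in the invariant normal subgroup $L=C_G(W)$.

The image of $x$ in $G/L$ is periodic and lies in $UL/L$, on which $\varphi$ is Engel. This image is therefore trivial. So the whole orbit of $x$ lies in $L$. For $w\in W$, formula (2) now gives
$$f^n(wx)=f^n(w)f^n(x)=f^n(x)\qquad\text{for large }n.$$
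Since $f$ is injective on $P$, it follows that $P\cap Wx=\{x\}$.

Thus $P$ is compact and discrete, hence finite. ∎

**Proof of Theorem A.** Let $P$ be the set of periodic points in $G$. We first show that $P$ maps injectively to $G/G^0$.

Suppose that distinct $x,y\in P$ lie in the same coset of $G^0$. By Peter–Weyl and Lemma 4.2, their images are distinct in some Lie quotient $G/V$ with $V$ invariant. These images are periodic and lie in the same connected component. By Lemma 2.2(d), some $f^n$ takes the same value on both. This contradicts the injectivity of $f$ on periodic points.

Proposition 4.3, applied to $G/G^0$, now shows that $P$ is finite. By Lemma 4.2, there is an invariant open normal subgroup $U$ of $G$ such that $P$ maps injectively to $G/U$. By Proposition 3.1 and Lemma 4.1, $U$ centralizes $P$.

The conjugates of the elements of $P$ therefore form a finite set. They have finite order by Proposition 3.1. By Dicman's lemma, they generate a finite normal subgroup $N$. It is invariant because $P^\varphi=P$. Every orbit is finite, so it eventually stays in $P\subseteq N$. Hence $N$ is an Engel sink of $\varphi$.

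For inner automorphisms this proves (1)⇒(3) in the statement. The implications (3)⇒(2)⇒(1) are immediate. ∎

## 5. Proofs of Theorems B and C

For an element $g$ of a compact group $G$, let $K(g)$ be its closed normal closure, and put
$$R(g)=\gamma_\infty(K(g)).$$
By compactness, forming $\gamma_\infty$ commutes with continuous epimorphisms, and hence so does forming $R(g)$. Clearly $R(g^{-1})=R(g^h)=R(g)$. We also have
$$R(gh)\le R(g)R(h), \tag{7}$$
$$[R(g),K(g)]=1\ \Longrightarrow\ R(g)=1. \tag{8}$$
It suffices to check these in Lie quotients, where descending chains of closed subgroups stabilize. There (7) follows from Fitting's theorem, and (8) holds because a central extension of a nilpotent group is nilpotent. By (7),
$$R(t)=1\ \Longrightarrow\ R(gt)=R(g). \tag{9}$$

**Lemma 5.1.** *If $g\in S(G)$, then $g$ centralizes $G^0$, and $R(g)$ is a finite Engel sink of $g$.*

*Proof.* Put $f(x)=[x,g]$. In any Lie quotient, some $f^n$ is constant on the identity component, by Lemma 2.2(d). Differentiating at $1$ gives $(\alpha-1)^n=0$, where $\alpha$ is the differential of conjugation by $g$. Since $\alpha$ preserves an inner product, $\alpha=1$. So $g$ centralizes the identity component of every Lie quotient, and hence centralizes $G^0$.

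By Theorem A, $g$ is Engel modulo a finite normal subgroup $N$. Let $\bar G$ be a Lie quotient of $G/N$. Then $K(\bar g)$ centralizes $\bar G^0$, and its image in the finite group $\bar G/\bar G^0$ is nilpotent by Baer's theorem. So $K(\bar g)$ is nilpotent. This proves that $R(g)\le N$.

Finally, $f^i(G)\subseteq\gamma_i(K(g))$ for $i\ge1$, so all periodic points lie in $R(g)$. Since all orbits are finite, $R(g)$ is a sink. ∎

**Proof of Theorem C.** Closed sets of measure zero are nowhere dense. So under either hypothesis, $S(G)$ is not covered by countably many closed sets of measure zero.

By Lemma 5.1, the closed subgroup $C_G(G^0)$ contains $S(G)$. It therefore has positive measure, so it is open and contains $G^0$. Thus $G^0$ is abelian, and $R(t)=1$ for all $t\in G^0$.

Put
$$X_n=\{g\in G:|R(g)|\le n\},\qquad X=\bigcup_nX_n .$$
By (7), $X_nX_m\subseteq X_{nm}$. So $X$ is a normal subgroup, and it contains $S(G)$ by Lemma 5.1.

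Each $X_n$ is closed. Indeed, if $|R(g)|>n$, choose a Lie quotient $G/V$ with $|R(g)V/V|>n$. By (9), we have $R(h)V=R(g)V$ for every $h$ in the open set $gG^0V$. This set is therefore disjoint from $X_n$.

Some $X_n$ must have positive measure. By the Steinhaus–Weil theorem, $X_nX_n^{-1}$ is a neighbourhood of $1$. It is contained in $X_{n^2}$. Hence $X$ is open, and therefore compact. Finitely many translates of $X_{n^2}$ by elements of $X$ cover $X$, so $|R(g)|$ is bounded on $X$.

Choose $g\in X$ with $|R(g)|$ maximal. Choose a Lie quotient $G/V$ with $V\le X$ and $V\cap R(g)=1$. For $v\in V$ we have $R(gv)V=R(g)V$, so maximality forces $R(gv)\cap V=1$. Thus the normal subgroups $R(g)$ and $R(gv)$ both centralize $V$. By (7), so does $R(v)$. Since $K(v)\le V$, (8) gives $R(v)=1$.

By (9), $R$ is constant on the cosets of the open subgroup $G^0V$. It therefore takes finitely many values on $X$, and
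$$N=\prod_{x\in X}R(x)$$
is a finite normal subgroup of $G$. Clearly $N\le\gamma_\infty(X)$.

In any Lie quotient of $G/N$, the image of $X$ is generated by the abelian normal image of $G^0$ and the images of finitely many $K(x)$ with $x\in X$. The latter are nilpotent normal subgroups. By Fitting's theorem, the image of $X$ is nilpotent. Hence $N=\gamma_\infty(X)$.

By Lemma 5.1, every element of $S(G)$ is Engel modulo $N$. Conversely, an element that is Engel modulo $N$ has the finite sink $N$.

Finally, $C=C_X(N)$ is open. The subgroup $\gamma_\infty(C)\le N\cap C$ is central in $C$, so it is trivial by the argument for (8). ∎

**Proof of Theorem B.** Here $S(G)=G$. By Theorem C, there is a finite normal subgroup $N$ such that $G/N$ is an Engel group. Compact Engel groups are locally nilpotent by Medvedev's theorem [Me]. ∎

## 6. Proof of Theorem D

We combine Theorem C with the Lie method of [WZ], as used in [KS2, §3].

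Let $H$ be a finitely generated pro-$p$ group. Its Zassenhaus filtration $(H_i)$ is a base of open neighbourhoods of $1$. Let $L_p(H)$ be the Lie subalgebra of $\bigoplus_i H_i/H_{i+1}$ generated by $H_1/H_2$. We use the following published results.

* If a non-trivial word is identically $1$ on a tuple of cosets of an open subgroup of $H$, then $L_p(H)$ satisfies a polynomial identity [WZ, Theorem 1].
* A Lie algebra satisfying a polynomial identity is nilpotent if it has a finite generating set all commutators in which are ad-nilpotent [Ze].
* If $L_p(H)$ is nilpotent, then $H$ is $p$-adic analytic [La], and hence linear over $\mathbb Q_p$ [DDMS].
* The Engel elements of a linear group form a locally nilpotent subgroup [Gr].

**Proof of Theorem D.** Since $S(G)$ is dense, Theorem C gives $X=G$, and Lemma 5.1 shows that $G^0$ is central. So $N=\gamma_\infty(G)$ is finite, and it suffices to prove that $G/NG^0$ is nilpotent.

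The quotient map is continuous and open, so the image of $S(G)$ is dense and non-meagre. We may therefore assume that $G=\prod_pG_p$ is a finitely generated pronilpotent profinite group whose Engel elements form a dense non-meagre set.

For each Engel element $y$, Baire's theorem gives $n\ge1$ and a coset $Ua$ of an open normal subgroup such that
$$[x,{}_ny]=1\qquad\text{for all }x\in Ua. \tag{10}$$
There are countably many pairs $(n,Ua)$, and for each pair the set of $y$ satisfying (10) is closed. One of these sets has non-empty interior. After shrinking $U$, we obtain cosets $Ua,Ub$ with
$$[x,{}_ny]=1\qquad\text{for all }x\in Ua,\ y\in Ub. \tag{11}$$

If $p$ does not divide $|G:U|$, projecting (11) shows that $G_p$ satisfies the law $[x,{}_ny]=1$. It remains to show that each of the finitely many other $G_p$ is nilpotent. Then $G$ is Engel, hence locally nilpotent by [WZ], and hence nilpotent because it is finitely generated.

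Let $H=G_p$. Projecting (11) shows that $L_p(H)$ satisfies a polynomial identity. The Engel elements of $H$ are dense, so every $\bar y\in H_i/H_{i+1}$ has an Engel representative $y\in H_i$. Choose $n$ and $Ua$ afresh, inside $H$, so that (10) holds for this $y$.

Let $j$ be large enough that $H_j\le U$, and let $v\in H_j$. Formula (2) gives
$$[va,{}_ny]=v_n[a,{}_ny],$$
so $v_n=1$. Conjugation acts trivially on the factors of the filtration. Therefore $v_n\in H_{j+ni}$ represents the Lie commutator $[\bar v,{}_n\bar y]$. Thus $(\operatorname{ad}\bar y)^n$ annihilates all components of sufficiently large degree. Since $\operatorname{ad}\bar y$ raises degrees, it is nilpotent.

Consequently $L_p(H)$ is nilpotent, and $H$ is linear. Its Engel elements form a dense locally nilpotent subgroup. The Frattini subgroup of $H$ is open, so this dense subgroup contains a finite set of topological generators of $H$. Hence $H$ is nilpotent. ∎

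## 7. Further consequences and sharpness

By Theorem A, in any result about compact groups, the hypothesis that an element has a finite Engel sink can be weakened to its having a sink of cardinality less than $\mathfrak c$. For example, the finite-sink theorems of [DCS] and [KS5] give the following for a profinite group $G$.

* If every $p$-element lies in $S(G)$, then $G$ has a virtually pro-$p$ normal subgroup with pro-$p'$ quotient.
* If $G$ has a coprime automorphism of prime order whose fixed points all lie in $S(G)$, then $G$ has an open pronilpotent-by-nilpotent subgroup.

The examples below show the limits of the results. Let $\Delta=\mathbb Z_2\rtimes\langle t\rangle$, where the involution $t$ inverts the group $\mathbb Z_2$ of $2$-adic integers. Let $a$ be a topological generator of $\mathbb Z_2$, written multiplicatively. Then $[a,{}_nt]=a^{(-2)^n}$.

1. **The cardinal bound is optimal.** The group $\Delta$ has cardinality $\mathfrak c$, and $t$ has no finite sink. So Theorems A and B fail with "at most $\mathfrak c$" in place of "less than $\mathfrak c$".

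2. **Density is needed in Theorem D.** We have $S(\Delta)=\mathbb Z_2$, which is open, but $\Delta$ is not finite-by-nilpotent. The same example shows that one cannot take $X=G$ in Theorem C.

3. **Theorem A has no analogue for right sinks.** A right sink of $g$ is a set that contains, for each $x$, all sufficiently long commutators $[g,{}_nx]$. The element $a\in\Delta$ has the countable right sink $\{1\}\cup\{a^{(-2)^n}:n\ge1\}$, but no finite one.

4. **The order of the normal subgroup in Theorem A is not bounded in terms of the size of the sink.** In $S_3\wr C_k$, a transposition in one coordinate has as its smallest sink the subgroup $A_3$ of that coordinate. The normal closure of this sink has order $3^k$.

## References

[DCS] L. Dal Berto, J. Caldeira, P. Shumyatsky, *Finite and profinite groups with small Engel sinks of $p$-elements*, arXiv:2505.01409.

[DDMS] J. D. Dixon, M. P. F. du Sautoy, A. Mann, D. Segal, *Analytic Pro-$p$ Groups*, 2nd ed., Cambridge University Press, 1999.

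[DKS] E. Detomi, B. Klopsch, P. Shumyatsky, *Strong conciseness in profinite groups*, J. London Math. Soc. 102 (2020), 977–993.

[Gr] K. W. Gruenberg, *The Engel structure of linear groups*, J. Algebra 3 (1966), 291–303.

[HM] K. H. Hofmann, S. A. Morris, *The Structure of Compact Groups*, De Gruyter, 2006.

[KS1] E. I. Khukhro, P. Shumyatsky, *Almost Engel compact groups*, J. Algebra 500 (2018), 439–456.

[KS2] E. I. Khukhro, P. Shumyatsky, *Compact groups with countable Engel sinks*, Bull. Math. Sci. 11 (2021), no. 3; arXiv:1908.11637.

[KS3] E. I. Khukhro, P. Shumyatsky, *Strong conciseness of Engel words in profinite groups*, arXiv:2108.11789.

[KS4] E. I. Khukhro, P. Shumyatsky, *On finite groups containing an element whose Engel sink is small*, arXiv:2605.08607.

[KS5] E. I. Khukhro, P. Shumyatsky, *Profinite groups with an automorphism of prime order whose fixed points have finite Engel sinks*, arXiv:2101.03404.

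[La] M. Lazard, *Groupes analytiques $p$-adiques*, Publ. Math. IHÉS 26 (1965), 389–603.

[Me] Yu. Medvedev, *On compact Engel groups*, Israel J. Math. 135 (2003), 147–156.

[My] J. Mycielski, *Independent sets in topological algebras*, Fund. Math. 55 (1964), 139–147.

[Ro] D. J. S. Robinson, *A Course in the Theory of Groups*, 2nd ed., Springer, 1996.

[WZ] J. S. Wilson, E. I. Zelmanov, *Identities for Lie algebras of pro-$p$ groups*, J. Pure Appl. Algebra 81 (1992), 103–109.

[Ze] E. Zelmanov, *Lie algebras and torsion groups with identity*, J. Comb. Algebra 1 (2017), 289–340.
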